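\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\partial\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\qedsymbol}{$\blacksquare$}

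\title[The stable rank of the Nevanlinna class]
{The stable rank of the Nevanlinna class and plurisubharmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the Nevanlinna and Smirnov classes of the unit ball of $\C^n$ have
Bass stable rank $n+1$. For $n=1$ this answers a question of Hartmann, Massaneda
and Nicolau. The value $n+1$ is that of the polynomial ring, and it exceeds the
stable rank $\lfloor n/2\rfloor+1$ of the ball algebra and of the algebra of all
holomorphic functions. The upper bound is deduced from a corona theorem, stated
in terms of plurisubharmonic majorants, and from a theorem of Frostman type which
provides such a majorant for almost every projection of a holomorphic map. The
lower bound comes from the reciprocity law for Milnor symbols.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

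\subsection{The stable rank of the Nevanlinna class}
Let $\B$ be the unit ball of $\C^n$, $n\ge1$, and let $\sigma$ be the normalized
surface measure on $\Sp$. For a function $f$ on $\B$ write $f_r(z)=f(rz)$. We
study the \emph{Nevanlinna class}
\[
N=\Bigl\{f\in\operatorname{Hol}(\B):\ \sup_{r<1}\int_\Sp\log^+|f_r|\,d\sigma<\infty\Bigr\}
\]
and the \emph{Smirnov class} $N^+$, which consists of those $f\in N$ for which
the functions $\log^+|f_r|$, $r<1$, are uniformly integrable on $\Sp$. Both are
algebras.

Let us recall what is known in the disc $\D$. Hartmann, Massaneda, Nicolau and
Thomas \cite{HMNT} described the free interpolating sequences for $N$. Their
condition is obtained from Carleson's condition for $H^\infty$ by asking for a
positive harmonic majorant in place of a uniform bound. The same substitution
turns Carleson's corona theorem into Mortini's corona theorem for $N$
\cite{Mo89}, and it leads to a number of results on finitely generated ideals
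\cite{HMN}; see the survey \cite{MT20}. The analogy breaks down for the following
basic invariant of a ring.

\begin{definition*}
Let $X$ be a commutative ring with unit. A row $f=(f_1,\dots,f_m)\in X^m$ is
\emph{unimodular} if the Bezout equation $f\cdot g:=\sum_jf_jg_j=1$ has a
solution $g\in X^m$. A unimodular row $(f_1,\dots,f_m,g)$ is \emph{reducible} if
$(f_1+h_1g,\dots,f_m+h_mg)$ is unimodular for some $h_1,\dots,h_m\in X$. The
(Bass) \emph{stable rank} of $X$ is the least $m$ such that all unimodular rows of
length $m+1$ are reducible. All longer unimodular rows are then reducible as well
\cite{Va71}.
\end{definition*}

The disc algebra has stable rank $1$ by a theorem of Jones, Marshall and Wolff
\cite{JMW}, and Treil \cite{Tr92} proved the same for $H^\infty(\D)$. Hartmann,
Massaneda and Nicolau \cite{HMN} found that the stable rank of the Nevanlinna
class of the disc is larger than $1$, and they asked whether it equals $2$. We
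know of no earlier proof that it is finite. In $n$ variables, the ball algebra and
$\operatorname{Hol}(\B)$ both have stable rank $\lfloor n/2\rfloor+1$
(see \cite{CS87} and \cite{Br19}), a number dictated by topology. On the other
hand, Suslin \cite{Su82} showed that $\C[z_1,\dots,z_n]$ has stable rank $n+1$.
Our main result is that, in every dimension, $N$ and $N^+$ behave like the
polynomial ring.

\begin{theorem}\label{main}
The Nevanlinna and Smirnov classes of the unit ball of $\C^n$ have stable rank
$n+1$. More precisely:
\begin{itemize}
\item[(a)] Let $X$ be $N$ or $N^+$, and let $m\ge n+1$. If $(f_1,\dots,f_m,g)$ is
unimodular in $X$, then so is $(f_1+a_1g,\dots,f_m+a_mg)$ for almost every
$a\in\C^m$.
\item[(b)] There is a row $(f_1,\dots,f_n,g)$ which is unimodular in $N^+$ and is
not reducible in $N$.
\end{itemize}
\end{theorem}

Thus rows of length $n+2$ can be reduced with constant coefficients, while for
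rows of length $n+1$ even arbitrary Nevanlinna coefficients may fail.

\subsection{Plurisubharmonic majorants}
Part (a) is the combination of two results on majorants. Denote by $\cP$ the cone
of continuous plurisubharmonic functions $\psi\ge0$ on $\B$ such that
$\sup_r\int_\Sp\psi_r\,d\sigma<\infty$, and by $\cP^+$ the subcone of those for
which the $\psi_r$ are uniformly integrable. The first result identifies the
unimodular rows. Here $|f|$ is the Euclidean norm of the row $f$.

\begin{theorem}\label{corona}
For $f\in N^m$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is unimodular in $N$.
\item[(b)] $\log(1/|f|)$ has a majorant in $\cP$.
\end{itemize}
The same holds with $N^+$ and $\cP^+$ in place of $N$ and $\cP$.
\end{theorem}

For $n=1$, having a majorant in $\cP$ is the same as having a positive harmonic
majorant, and we recover Mortini's theorem. For $n\ge2$ an invariant harmonic
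majorant is not enough (Remark~\ref{notharmonic}). For data which are bounded
above and below, solutions in Hardy spaces of the ball have been known since the
work of Varopoulos \cite{Var77}. Our proof follows the $L^2$ method used for such
data by Andersson \cite{An94}, which builds on Skoda \cite{Sk78} and Berndtsson
\cite{Be87}. What we add is an estimate in which the data enter only through the
mean value of the majorant.

The second result produces majorants. Let $d$ be the Fubini--Study distance on
the projective space $\PP^m$.

\begin{theorem}\label{generic}
Let $m\ge n+1$, and let $f:\B\to\C^{m+1}\setminus\{0\}$ be a holomorphic map such
that $\bigl|\log|f|\bigr|$ has a majorant in $\cP$. Let $F:\B\to\PP^m$ be the
induced map. Then for almost every $p\in\PP^m$ there is $\psi\in\cP^+$ such that
\[
\log\frac1{d(F(z),p)}\le\psi(z),\quad z\in\B,
\qquad\text{and}\qquad
\sup_{r<1}\int_\Sp e^{\psi_r/(2n)}\,d\sigma<\infty .
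\]
\end{theorem}

A count of dimensions shows that $F$ omits almost every point. Since the image of
$F$ may be dense in an open set, the content of the theorem is the bound on how
fast $F$ can approach such a point.

\subsection{Consequences and extensions}
Frostman's theorem says that subtracting a generic constant from an inner
function removes its singular factor. For $n+1$ functions, subtracting generic
constants removes every obstruction to the Bezout equation.

\begin{corollary}\label{frostman}
Let $X$ be $N$ or $N^+$ and let $f\in X^{n+1}$. Then $f-a$ is unimodular in $X$
for almost every $a\in\C^{n+1}$. If $f$ is bounded, then for almost every $a$ the
equation $(f-a)\cdot g=1$ has a solution in the Hardy space $H^s(\B)$, where
$s>0$ depends only on $n$.
\end{corollary}

The row $(z_1,\dots,z_n)$ shows that $n+1$ cannot be lowered here.
Theorem~\ref{main} can also be read as a result on interpolation by unimodular
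rows, the model case being the ideal $J$ of functions vanishing on a given set.

\begin{corollary}\label{lifting}
Let $X$ be $N$ or $N^+$. The following are equivalent:
\begin{itemize}
\item[(a)] For every ideal $J$ of $X$, each unimodular row of length $m$ in $X/J$
is the image of a unimodular row in $X$.
\item[(b)] $m\ge n+1$.
\end{itemize}
\end{corollary}

Finally, the proofs apply to a scale of Hardy--Orlicz algebras, of the kind
considered in \cite{HMNT}. Call $\Phi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if
it is convex and strictly increasing, $\Phi(0)=0$ and $\Phi(2t)\le C\Phi(t)$. Set
\[
\cP_\Phi=\{\psi\in\cP:\Phi\circ\psi\in\cP\},\qquad
N_\Phi=\{f\in\operatorname{Hol}(\B):\log^+|f|\in\cP_\Phi\}.
\]
The gauge $\Phi(t)=t$ gives $N$, and $\Phi(t)=t^q$, $q>1$, gives the Privalov
classes.

\begin{theorem}\label{orlicz}
For every gauge $\Phi$, a row $f\in N_\Phi^m$ is unimodular in $N_\Phi$ if and
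only if $\log(1/|f|)$ has a majorant in $\cP_\Phi$. The stable rank of $N_\Phi$ is
$n+1$.
\end{theorem}

The plan of the paper is the following. Section~\ref{prelim} gathers the facts
about majorants and maximal functions that we need. In Section~\ref{bezout} we
solve the Bezout equation. Section~\ref{distance} contains the proof of
Theorem~\ref{generic} and of the upper bound for the stable rank. The last two
sections are independent of these two and give the lower bound. In
Section~\ref{symbols} we localize Suslin's obstruction for polynomial rings, and
in Section~\ref{example} we transplant it to a sequence of very small balls
tending to the boundary, on which Nevanlinna functions are close to polynomials
of controlled degree.

\section{Preliminaries}\label{prelim}

Our reference for function theory in the ball is \cite{Ru80}. We write
$\rho(z)=1-|z|^2$, $\partial_j=\partial/\partial z_j$,
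$\db_j=\partial/\partial\bar z_j$, $u_{j\bar k}=\partial_j\db_ku$ and
$R=\sum_jz_j\partial_j$, and $dV$ is the normalized volume measure of $\B$. The
notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means
$A\lesssim B\lesssim A$.

A gauge satisfies
\begin{equation}\label{gauge}
t\lesssim\Phi(t)\lesssim t^q,\quad t\ge1,\qquad
\Phi(s+t)\lesssim\Phi(s)+\Phi(t),
\end{equation}
for some $q\ge1$. Hence $\cP_\Phi$ is a convex cone and $N_\Phi$ is an algebra.
The cone $\cP^+$ is the union of the $\cP_\Phi$ with $\Phi(t)/t\to\infty$. Indeed,
these are contained in $\cP^+$, and given $\psi\in\cP^+$ one can take
$\Phi(t)=t+\sum_k(t-t_k)^+$, where $t_{k+1}\ge2t_k>0$ and
$\sup_r\int(\psi_r-t_k)^+d\sigma\le2^{-k}$. Applying this to a sum, we see that
finitely many elements of $\cP^+$ and $N^+$ always lie in $\cP_\Phi$ and $N_\Phi$
for one such $\Phi$. It is therefore enough to prove Theorem~\ref{main}(a) and
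Theorem~\ref{corona} for the algebras $N_\Phi$.

The shadow of $z\in\B$ is $I(z)=\{\zeta\in\Sp:|1-\ip z\zeta|<2\rho(z)\}$. We have
$\sigma(I(z))\simeq\rho(z)^n$. The admissible maximal function of $\vp\ge0$ is
\[
M\vp(\zeta)=\sup\{\vp(z):\zeta\in I(z)\}.
\]
If $\psi\in\cP$, each $\psi_r$ is majorized by the invariant Poisson integral of
its boundary values. Passing to a weak-$*$ limit we get $\psi\le P[\mu]$ for a
finite positive measure $\mu$. Consequently
\begin{equation}\label{weak}
\psi(z)\lesssim\rho(z)^{-n},\qquad
\sigma\{MP[\mu]>t\}\lesssim1/t,
\end{equation}
the second estimate being Kor\'anyi's theorem \cite[Chapter 5]{Ru80}.

Majorants will be built from the functions
\[
\kappa_w(z)=\Bigl(\frac{1-|w|^2}{1-\ip zw}\Bigr)^{2n},\qquad w\in\B,
\]
which satisfy $\kappa_w(w)=1$, $|\kappa_w|\le4^n$ and
$\sup_r\int_\Sp|\kappa_w(r\zeta)|\,d\sigma(\zeta)=\rho(w)^n$. The next lemma is a
version for the ball of a sufficient condition from \cite{HMNT}.

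\begin{lemma}\label{maximal}
If $\vp\ge0$ and $M\vp\in L^1(\sigma)$, there is $\Psi\in\cP$ such that
$\Psi\ge\max(1,\vp)$ and $\log\Psi$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Let $k\ge0$. The Vitali selection gives points $w_{k,j}\in\{\vp>2^k\}$ with
disjoint shadows, such that the shadow of any $z\in\{\vp>2^k\}$ meets the shadow
of some $w=w_{k,j}$ with $\rho(z)\le2\rho(w)$. The triangle inequality for
$|1-\ip zw|^{1/2}$ then gives $|1-\ip zw|\lesssim\rho(w)$, that is,
$|\kappa_w(z)|\gtrsim1$. Moreover
$\sum_j\rho(w_{k,j})^n\lesssim\sigma\{M\vp>2^k\}$. For a suitable $C$, the function
\[
\Psi=1+C\sum_{k,j}2^k|\kappa_{w_{k,j}}|
\]
therefore majorizes $\vp$ and has bounded means. The series converges locally
uniformly, and the logarithm of a sum of moduli of holomorphic functions is
plurisubharmonic.
\end{proof}

With our normalizations, Stokes' formula reads
$\int_\B\db_ku\,dV=n\int_\Sp z_ku\,d\sigma$. Consider the operator
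$Lu=\sum_{j,k}(\delta_{jk}-z_j\bar z_k)u_{j\bar k}$, so that $4\rho L$ is the
invariant Laplacian. For $u$ smooth on $\overline\B$, integration by parts gives
\begin{equation}\label{green}
\int_\B Lu\,dV=n\int_\B Ru\,dV=n^2\Bigl(\int_\Sp u\,d\sigma-\int_\B u\,dV\Bigr)
\end{equation}
and
\begin{equation}\label{radial}
\int_\B u\,dV=\int_\B\rho\,(R+n+1)u\,dV.
\end{equation}
If $u$ is plurisubharmonic, then $\rho\sum_ju_{j\bar j}\le Lu\le\sum_ju_{j\bar j}$.

Fix automorphisms $\tau_j$ of $\B$ such that the sets $Q_j=\tau_j(\frac18\B)$ cover
$\B$ and the sets $Q_j^*=\tau_j(\frac12\B)$ have bounded overlap, and let
$\rho_j=\rho(\tau_j(0))$. If $u$ is smooth and plurisubharmonic in $\B$ and has a
majorant in $\cP$, then \eqref{green} for $u_r$ and Fatou's lemma show that
$\int_\B Lu\,dV<\infty$. Since $\rho L$ and $\rho^{-n-1}dV$ are invariant under
automorphisms, this means that
\begin{equation}\label{energy}
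\sum_j\rho_j^n\int_{\frac12\B}\Delta(u\circ\tau_j)\,dV<\infty .
\end{equation}

\section{From plurisubharmonic majorants to the Bezout equation}\label{bezout}

The corona theorems follow from an a priori estimate. In its proof, all constants
depend only on $n$ and $m$.

\begin{proposition}\label{apriori}
Let $f=(f_1,\dots,f_m)$ be holomorphic and $\psi$ smooth and plurisubharmonic near
$\overline\B$, with $\bigl|\log|f|\bigr|\le\psi$. Then there is $g\in H^2(\B)^m$
such that $f\cdot g=1$ and
\[
\int_\Sp|g|^2e^{-(4m+22)\psi}\,d\sigma\le C(n,m)\Bigl(1+\int_\Sp\psi\,d\sigma\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $m\ge2$. The weight
\[
\vp=m\log|f|^2+\log(1+|f|^2)+(2m+20)\psi
\]
is smooth and plurisubharmonic, and $20\psi\le\vp\le(4m+22)\psi+1$. Let $E$ be the
holomorphic subbundle of the trivial bundle with fibers
$E_z=\{x\in\C^m:f(z)\cdot x=0\}$. We give it the metric
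$\ip xy_\vp=\ip xye^{-\vp}$, and we denote by $\nabla_j$ the $(1,0)$ derivatives of
its Chern connection. The $(0,1)$ derivatives are the usual $\db_k$. For an
$E$-valued form $\alpha=\sum_k\alpha_kd\bar z_k$ set
\[
\vartheta\alpha=-\sum_k\nabla_k\alpha_k,\qquad
\alpha_\nu=\sum_k\bar z_k\alpha_k,\qquad
\Theta(\alpha)=\sum_{j,k}\ip{[\nabla_j,\db_k]\alpha_j}{\alpha_k}_\vp .
\]
For a smooth section $s$ of $E$ and a smooth $\alpha$, Stokes' formula gives
\begin{equation}\label{stokes}
\int_\B\sum_k\ip{\db_ks}{\alpha_k}_\vp\,dV
=\int_\B\ip s{\vartheta\alpha}_\vp\,dV+n\int_\Sp\ip s{\alpha_\nu}_\vp\,d\sigma .
\end{equation}

\emph{Step 1: the curvature.} The formula for the curvature of a subbundle reads
\[
e^{\vp}\Theta(\alpha)=\sum_{j,k}\vp_{j\bar k}\ip{\alpha_j}{\alpha_k}
-\frac1{|f|^2}\Bigl|\sum_j\partial_jf\cdot\alpha_j\Bigr|^2 .
\]
As in \cite{Sk78}, the negative term is absorbed by $m\log|f|^2$. Indeed, let
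$(e_l)$ be a Euclidean orthonormal basis of $E_z$ and let
$b_{jl}=\partial_jf\cdot e_l/|f|$. Then
$(\log|f|^2)_{j\bar k}=\sum_lb_{jl}\bar b_{kl}$, so that
\[
\frac1{|f|^2}\Bigl|\sum_j\partial_jf\cdot\alpha_j\Bigr|^2
=\Bigl|\sum_l\Bigl\langle\sum_jb_{jl}\alpha_j,e_l\Bigr\rangle\Bigr|^2
\le m\sum_{j,k}(\log|f|^2)_{j\bar k}\ip{\alpha_j}{\alpha_k}.
\]
Keeping only the contribution of $\log(1+|f|^2)$, we obtain
\begin{equation}\label{curv}
\Theta(\alpha)\ge\frac{e^{-\vp}}{(1+|f|^2)^2}\sum_{l=1}^m|\beta_l|^2,
\qquad\text{where}\quad\beta_l=\sum_k(\partial_kf_l)\,\alpha_k .
\end{equation}

\emph{Step 2: test forms.} Let $H$ be the closure in $L^2(\Sp,E)$ of the sections
which are holomorphic near $\overline\B$. By the Oka--Grauert theorem $E$ is
holomorphically trivial near $\overline\B$. In a trivialization $H$ becomes
$H^2(\B)^{m-1}$, and its orthogonal complement $H^\perp$ is the image of the
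unweighted complement under a smooth invertible matrix. Expansion in spherical
harmonics shows then that the smooth sections are dense in $H^\perp$.

Let $\xi\in H^\perp$ be smooth. We claim that there is a form $\alpha$, smooth on
$\overline\B$, with
\begin{equation}\label{test}
\db\alpha=0,\qquad\vartheta\alpha=0,\qquad\alpha_\nu=\xi\ \text{ on }\Sp .
\end{equation}
We use Kohn's theorem: in positive degrees, the $\db$-Neumann operator
$\mathcal N$ of $E$ over the ball exists and preserves smoothness up to the
boundary \cite{FK72}. Extend $\xi$ to a smooth section over $\overline\B$ and let
$\alpha^0=\sum_kz_k\xi\,d\bar z_k$, so that $\alpha^0_\nu=\xi$ on $\Sp$. By
\eqref{stokes}, $\vartheta\alpha^0$ is orthogonal to the sections holomorphic near
$\overline\B$, which are dense in the Bergman space of $E$. Thus
$\vartheta\alpha^0=\db^*\gamma$, where $\gamma=\mathcal N\db\vartheta\alpha^0$. Put
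\[
\alpha^1=\alpha^0-\gamma,\qquad\alpha=\alpha^1-\db^*\mathcal N\db\alpha^1
\]
(for $n=1$ the last term is absent). Both corrections are smooth and belong to the
domain of $\db^*$, so their normal components vanish on $\Sp$. The second one lies
in the kernel of $\db^*$ and has the same $\db$ as $\alpha^1$. This proves
\eqref{test}.

Using first $\vartheta\alpha=0$ and then $\db_j\alpha_k=\db_k\alpha_j$, we find
\[
\sum_{j,k}\partial_j\db_k\ip{\alpha_j}{\alpha_k}_\vp
=\sum_{j,k}\partial_j\ip{\db_k\alpha_j}{\alpha_k}_\vp
=\Theta(\alpha)+\sum_{j,k}|\db_k\alpha_j|^2e^{-\vp}=:T .
\]
Multiplying by $\rho$ and integrating by parts twice gives Berndtsson's identity
\begin{equation}\label{identity}
\int_\B\rho\,T\,dV+\int_\B\sum_j|\alpha_j|^2e^{-\vp}\,dV
=n\int_\Sp|\xi|^2e^{-\vp}\,d\sigma .
\end{equation}

\emph{Step 3: duality.} The smooth row $g_0=\bar f/|f|^2$ satisfies $f\cdot g_0=1$,
so $\db g_0$ is a closed $E$-valued form. Let $u$ be any smooth section of $E$ near
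$\overline\B$ with $\db u=\db g_0$. We estimate the distance from $u$ to $H$.

Write $\db_kg_0=\sum_lA_l\,\overline{\partial_kf_l}$, where $A_l$ is the derivative
of $\bar w/|w|^2$ with respect to $\bar w_l$, evaluated at $w=f$. Then
$|A_l|\lesssim|f|^{-2}$ and $|RA_l|\lesssim|f|^{-3}|\partial f|$. With $\xi$ and
$\alpha$ as in Step 2, \eqref{stokes} and \eqref{radial} give
\[
n\int_\Sp\ip u\xi_\vp\,d\sigma=\int_\B\rho\,(R+n+1)Y\,dV,
\qquad Y=\sum_l\ip{A_l}{\beta_l}e^{-\vp}.
\]
(This extra integration by parts goes back to Wolff's proof of the corona
theorem.) Since $\partial_kf_l$ is holomorphic,
\[
RY=\sum_l\ip{RA_l-(R\vp)A_l}{\beta_l}e^{-\vp}
+\sum_{k,l}\ip{A_l}{(\partial_kf_l)\bar R\alpha_k}e^{-\vp}.
\]
From \eqref{curv}, $|f|^{\pm1}\le e^\psi$ and $\vp\ge20\psi$ we deduce that
\[
|(R+n+1)Y|\lesssim e^{5\psi-\vp/2}(1+|\partial f|+|\partial\vp|)\,T^{1/2}
\le e^{-\vp/4}(1+|\partial f|+|\partial\vp|)\,T^{1/2}.
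\]
The Cauchy--Schwarz inequality and \eqref{identity} now yield
\[
\operatorname{dist}(u,H)^2\lesssim
\int_\B\rho\,(1+|\partial f|^2+|\partial\vp|^2)\,e^{-\vp/2}\,dV .
\]
Both gradient terms are controlled by $L$. Indeed,
\[
\rho|\partial f|^2e^{-\vp/2}\le\frac{4\rho|\partial f|^2}{(1+|f|^2)^2}\le4L\vp,
\qquad
\rho|\partial\vp|^2e^{-\vp/2}\le4L(e^{-\vp/2})+2L\vp .
\]
As $\vp\ge0$, formula \eqref{green} shows that
$\operatorname{dist}(u,H)^2\lesssim1+\int_\Sp\vp\,d\sigma$. Let $h$ be the
projection of $u$ on $H$. Then $g=(g_0-u)+h$ belongs to $H^2(\B)^m$ and
$f\cdot g=1$. Since $|g_0|^2e^{-\vp}\le1$, it satisfies the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corona} and of the first part of
Theorem~\ref{orlicz}]
We work in $N_\Phi$. If $f\cdot g=1$ with $g\in N_\Phi^m$, then
$\log(1/|f|)\le\log^+|g|\in\cP_\Phi$.

Conversely, adding $\log^+|f|$ to the given majorant we get $\psi\in\cP_\Phi$ with
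$\bigl|\log|f|\bigr|\le\psi$. For $r<1$ choose, by convolution, a smooth
plurisubharmonic function $\psi^r$ near $\overline\B$ with
$\psi_r\le\psi^r\le\psi_r+1$. Proposition~\ref{apriori} provides
$g^r\in H^2(\B)^m$ with $f_r\cdot g^r=1$ such that the functions
$W_r=|g^r|^2e^{-(4m+22)\psi_r}$ are bounded in $L^1(\sigma)$. On $\Sp$ we have
$2\log^+|g^r|\le(4m+22)\psi_r+\log^+W_r$, so by \eqref{gauge}
\[
\sup_{r<1}\int_\Sp\Phi(\log^+|g^r|)\,d\sigma<\infty .
\]
By subharmonicity the same bound holds for the means over all smaller spheres.
The $g^r$ thus form a normal family, and any limit $g$ as $r\to1$ belongs to
$N_\Phi^m$ and solves $f\cdot g=1$.
\end{proof}

\begin{remark}\label{notharmonic}
Let $n\ge2$ and $r_k=1-2^{-k}$. If $\psi\in\cP$, subharmonicity in the last $n-1$
variables shows that $\psi(\lambda,0)(1-|\lambda|)^{n-2}$ is integrable over $\D$,
whence $\sum_k2^{-kn}\psi(r_k,0)<\infty$. Let $B_1$ be the Blaschke product with
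zeros $r_k$, and let $B_2$ have its zeros at pseudo-hyperbolic distance
$\exp(-2^{kn})$ from the $r_k$. The bounded row
\[
f=\bigl(B_1(z_1),B_2(z_1),z_2(1-z_1)^{-1/2},\dots,z_n(1-z_1)^{-1/2}\bigr)
\]
satisfies $\log(1/|f(r_k,0)|)\ge2^{kn}$, so it is not unimodular in $N$. However,
$|f|$ is bounded below outside small hyperbolic balls around the points $(r_k,0)$,
and $|f|\gtrsim\exp(-2^{kn})$ in the $k$-th ball. Hence
$\log(1/|f|)\lesssim1+\rho^n/|1-z_1|^{2n}$, which is an invariant harmonic
function.
\end{remark}

\section{Majorants for the distance to a generic point}\label{distance}

We estimate the probability that $F$ comes within $\eps$ of a random point $p$
inside an approach region. The sets $Q_j$ on which $F$ oscillates by more than
$\eps$ are treated one at a time, by means of a covering lemma. The others are
too numerous for this, and are treated together by potential theory.

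If $F$ is induced by $f$, the pull-back of the Fubini--Study form is a constant
multiple of $dd^c\log|f|$. In particular $|dF|^2\simeq\Delta\log|f|$. The theorems
of Lelong and the Chern--Levine--Nirenberg inequalities used below can be found in
\cite[Chapter III]{De}.

\begin{lemma}\label{cover}
Let $f:\frac12\B\to\C^{m+1}\setminus\{0\}$ be holomorphic, with
$\bigl|\log|f|\bigr|\le A$ for some $A\ge1$. Let $F$ be the induced map and
$\mathcal E=\int_{\frac12\B}\Delta\log|f|\,dV$. For $0<\eps<1$, either
$\diam F(\frac18\B)\le\eps$, or $F(\frac18\B)$ can be covered by at most
$C(n,m)A^n\mathcal E\,\eps^{-2n}$ balls of radius $\eps$.
\end{lemma}

\begin{proof}
Let $u=\log|f|$. The graph of $F$ over $\frac14\B$ is a closed $n$-dimensional
submanifold of $\frac14\B\times\PP^m$. Its volume is comparable to
\[
\sum_{k=0}^n\int_{\frac14\B}(dd^cu)^k\wedge(dd^c|z|^2)^{n-k}\lesssim A^n,
\]
by the Chern--Levine--Nirenberg inequalities. By Lelong's lower bound, a ball of
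radius $\eps/16$ centered at a point of the graph over $\frac18\B$ contains a part
of the graph of volume $\gtrsim\eps^{2n}$. Hence an $\eps$-separated subset of
$F(\frac18\B)$ has $\lesssim A^n\eps^{-2n}$ points. This proves the lemma when
$\mathcal E\ge\mathcal E_0$, for any fixed $\mathcal E_0>0$.

For small $\mathcal E$ and nonconstant $F$ we use the standard rescaling argument.
Let $z_0$ maximize $(\frac14-|z|)|dF(z)|$ on $\frac14\B$, and put
$\Lambda=|dF(z_0)|$ and $t=\frac12(\frac14-|z_0|)$. Then $|dF|\le2\Lambda$ for
$|z-z_0|\le t$. Let $s=\min(t,c/\Lambda)$, where $c$ is a small constant. The image
of $\{|z-z_0|<s\}$ lies in a part of an affine chart where the Fubini--Study and
Euclidean metrics are comparable, so the mean value inequality gives
\[
s^2\Lambda^2\lesssim s^{2-2n}\int_{|z-z_0|<s}\Delta u\,dV
\lesssim\int_{|z-z_0|<1/4}\Delta u\,dV\le\mathcal E .
\]
The second inequality is Lelong's monotonicity formula. If
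$\mathcal E<\mathcal E_0$ and $\mathcal E_0<1$ is small enough, this excludes
$s=c/\Lambda$. Thus $s=t$, and $|dF|\le16t\Lambda\lesssim\mathcal E^{1/2}$ on
$\frac18\B$. If now $\diam F(\frac18\B)>\eps$, then $\eps\lesssim\mathcal E^{1/2}$,
and the image is covered by
$\lesssim(\mathcal E^{1/2}/\eps)^{2n}\le\mathcal E\eps^{-2n}$ balls of radius
$\eps$.
\end{proof}

We also need Hall's lemma, according to which the harmonic measure at the origin
of a compact subset of $\D$ is at least a constant times the length of its radial
projection (see \cite{MS89}). Applied to compact subsets of $\{U>1/2\}$, it gives
the following statement.

\begin{lemma*}
If $U\ge0$ is superharmonic in $\D$, the set of $\theta\in[0,2\pi)$ such that
$U(te^{i\theta})\ge1$ for some $t\in[0,1)$ has measure at most $CU(0)$, where $C$
is absolute.
\end{lemma*}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $u=\log|f|$, and choose a finite positive measure $\mu$ with
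$1+|u|\le P[\mu]$. Let $dp$ be the normalized volume of $\PP^m$. Constants may now
depend on $f$. For small $\eps>0$ set
\[
S_\eps(p)=\bigcup\{I(z):d(F(z),p)<\eps\}.
\]
We shall prove that
\begin{equation}\label{tail}
\int_{\PP^m}\sigma(S_\eps(p))\,dp\lesssim\eps^{1/n}.
\end{equation}
This implies that the maximal function of $d(F,p)^{-1/(2n)}$ is integrable on
$\Sp\times\PP^m$, and hence on $\Sp$ for almost every $p$. If $\Psi$ is the
majorant given by Lemma~\ref{maximal}, then $\psi=2n\log\Psi$ has all the required
properties.

Put
\[
A_j=\sup_{Q_j^*}P[\mu],\qquad
\mathcal E_j=\int_{\frac12\B}\Delta(u\circ\tau_j)\,dV,\qquad
I_j=\bigcup_{z\in Q_j}I(z).
\]
The set $I_j$ lies in a nonisotropic ball of $\Sp$ of measure $\lesssim\rho_j^n$.
Say that $Q_j$ is \emph{hit} by $p$ if $d(F(z),p)<\eps$ for some $z\in Q_j$. Then
$S_\eps(p)$ is covered by the $I_j$ for which $Q_j$ is hit. We split the indices
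into three families.

\emph{First family: $A_j>\eps^{-1/n}$.} By Harnack's inequality
$P[\mu]\gtrsim\eps^{-1/n}$ on $Q_j$. By \eqref{weak}, the union of all these $I_j$
has measure $\lesssim\eps^{1/n}$.

\emph{Second family: $A_j\le\eps^{-1/n}$ and $\diam F(Q_j)>\eps$.} By
Lemma~\ref{cover}, the set of points $p$ which hit $Q_j$ has volume
$\lesssim\eps^{-1}\mathcal E_j\,\eps^{2m-2n}\le\eps\,\mathcal E_j$. Here we have
used that $m\ge n+1$. By \eqref{energy}, the contribution of this family to
\eqref{tail} is $\lesssim\eps\sum_j\rho_j^n\mathcal E_j\lesssim\eps$.

\emph{Third family: $\diam F(Q_j)\le\eps$.} If such a $Q_j$ is hit, then
$d(F,p)<2\eps$ on the whole of $Q_j$. Its radial projection is then contained in
\[
Z(p)=\{\zeta\in\Sp:d(F(t\zeta),p)<2\eps\text{ for some }t\in[0,1)\}.
\]
This projection is a subset of $I_j$ of measure $\gtrsim\rho_j^n$, because $Q_j$
has volume $\simeq\rho_j^{n+1}$ and lies in a shell of width $\lesssim\rho_j$.
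Hence the nonisotropic Hardy--Littlewood maximal function of the indicator of
$Z(p)$ is bounded below on $I_j$, and the union of these $I_j$ has measure
$\lesssim\sigma(Z(p))$. It remains to show that
\begin{equation}\label{rad}
\int_{\PP^m}\sigma(Z(p))\,dp\lesssim\eps^{2m-2}\le\eps^2 .
\end{equation}

Let $0\le\chi_p\le1$ be a smooth function of the distance to $p$, equal to $1$ up
to distance $2\eps$ and to $0$ beyond distance $3\eps$, whose derivatives of order
at most two are $O(\eps^{-2})$. For $\zeta\in\Sp$ and $r<1$ consider
$Y(\lambda)=\chi_p(F(r\lambda\zeta))$ on $\overline\D$. Since $F$ is holomorphic,
\[
|\Delta Y(\lambda)|\lesssim\eps^{-2}\,
\mathbf 1_{\{d(F(r\lambda\zeta),p)\le3\eps\}}\,\Delta_\lambda u(r\lambda\zeta).
\]
By the Riesz decomposition $Y\le U$, where $U$ is the Poisson integral of $Y$ plus
the Green potential of $|\Delta Y|$. Integrating in $p$ and using Jensen's
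formula,
\[
\int_{\PP^m}U(0)\,dp\lesssim\eps^{2m}+\eps^{2m-2}
\Bigl(\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta}\zeta)\,d\theta-u(0)\Bigr).
\]
By Hall's lemma, the set of $\theta$ such that
$d(F(te^{i\theta}\zeta),p)<2\eps$ for some $t\in[0,r)$ has measure $\lesssim U(0)$.
We integrate in $p$ and $\zeta$, use that the means of $u$ over spheres are
bounded, and let $r\to1$. This gives \eqref{rad}, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and of the upper bound in
Theorem~\ref{orlicz}]
Let $(f,g)$ be unimodular in $N_\Phi$, where $f=(f_1,\dots,f_m)$. Then
$\bigl|\log|(f,g)|\bigr|$ has a majorant $\psi_0\in\cP_\Phi$. Let $F$ be the map
induced by $(f,g)$. The kernel of the linear map $(x,y)\mapsto x+ya$ from
$\C^m\times\C$ to $\C^m$ is the point $p_a=[-a:1]$ of $\PP^m$, so
\[
|f+ga|\ge c_a\,|(f,g)|\,d(F,p_a),\qquad c_a>0 .
\]
For almost every $a$, Theorem~\ref{generic} applies to $p_a$ and gives
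\begin{equation}\label{reduced}
\log\frac1{|f+ga|}\le C_a+\psi_0+\psi .
\end{equation}
By \eqref{gauge} and the exponential integrability of $\psi$, the right-hand side
is in $\cP_\Phi$. By the result of Section~\ref{bezout}, $f+ga$ is unimodular in
$N_\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{frostman}]
Apply Theorem~\ref{main}(a) to the row $(f,-1)$. If $f$ is bounded, $\psi_0$ can be
taken constant in \eqref{reduced}. The solutions $g^r$ of Section~\ref{bezout} then
satisfy $\sup_r\int|g^r|^2e^{-K\psi_r}d\sigma<\infty$ with $K=4n+26$, while
$\sup_r\int e^{\psi_r/(2n)}d\sigma<\infty$. By H\"older's inequality they are
bounded in $H^s(\B)$ for $s=2/(1+2nK)$, and their limit lies in this space.
\end{proof}

\section{An obstruction for polynomial maps}\label{symbols}

Fix $t_1,\dots,t_n\in(0,1)$, linearly independent over $\Q$, and set
\[
a(\delta)=(\delta^{t_1},\dots,\delta^{t_n}),\qquad
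G(x)=\prod_{j=1}^nx_j(1-x_j).
\]
For $0<\delta<1$ the polynomial row $(x-a(\delta),G(x))$ is unimodular. We show
that it cannot be reduced on a fixed polydisc by polynomials of bounded degree,
however large their coefficients are.

\begin{proposition}\label{polynomial}
For every integer $D\ge0$ there is $\delta(D)>0$ with the following property. If
$0<\delta<\delta(D)$ and $h:\C^n\to\C^n$ is a polynomial map of degree at most $D$,
then the equation
\[
x-a(\delta)+G(x)h(x)=0
\]
has a solution with $\max_j|x_j|\le2$.
\end{proposition}

The use of Milnor symbols to prove that a polynomial row is not reducible is due
to Suslin \cite{Su82}; see also \cite{To92} for the computation on a curve made
below. For our purpose it is essential to locate the zero, and we do so by means
of a valuation.

We recall the necessary facts from \cite[Chapter 7]{GS06}. For a field $K$, the
Milnor group $K_n^M(K)$ is generated by symbols $\{c_1,\dots,c_n\}$,
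$c_j\in K^\times$, subject to the relations that a symbol is multiplicative in
each entry and vanishes if two entries add up to $1$. Let $K$ be algebraically
closed and let $\mathcal C$ be a smooth projective curve over $K$. Each point
$P\in\mathcal C$ defines a residue homomorphism
$\partial_P:K_{n+1}^M(K(\mathcal C))\to K_n^M(K)$. It satisfies
\[
\partial_P\{y_0,y_1,\dots,y_n\}=\ord_P(y_0)\,\{y_1(P),\dots,y_n(P)\}
\]
when $y_1,\dots,y_n$ are finite and nonzero at $P$, and it vanishes on every symbol
with an entry which takes the value $1$ at $P$. The Weil--Suslin reciprocity law
\cite[Section 7.4]{GS06} is the following statement.

\begin{theorem*}
For every $\omega\in K_{n+1}^M(K(\mathcal C))$ one has
$\sum_{P\in\mathcal C}\partial_P\omega=0$.
\end{theorem*}

\begin{proof}[Proof of Proposition~\ref{polynomial}]
Suppose that there are $\delta_k\to0$ and maps $h_k$ of degree at most $D$ for
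which no such solution exists. Let $\mathcal U$ be a free ultrafilter on the
positive integers, and let $K$ be the field of complex sequences modulo equality
on sets of $\mathcal U$. It is algebraically closed. The classes of bounded
sequences form a valuation ring $\mathcal O$ of $K$. Let
$v:K^\times\to\Gamma=K^\times/\mathcal O^\times$ be the valuation, written
additively. The group $\Gamma$ is ordered and divisible, so it is a vector space
over $\Q$. For $c\ne0,1$ we have $v(c)=0$, or $v(1-c)=0$, or $v(c)=v(1-c)$.
Therefore
\[
w\{c_1,\dots,c_n\}=v(c_1)\wedge\dots\wedge v(c_n)
\]
defines a homomorphism $w:K_n^M(K)\to\bigwedge_\Q^n\Gamma$.

The sequence $(a(\delta_k))_k$ defines a point $a\in K^n$. Since the degrees are
bounded, $(h_k)_k$ defines a polynomial map $h$ over $K$. By the choice of the
$t_j$, the elements $v(a_j)$ are linearly independent, and $v(a_j-1)=0$. Hence
\begin{equation}\label{nonzero}
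w\Bigl\{\frac{a_1}{a_1-1},\dots,\frac{a_n}{a_n-1}\Bigr\}\ne0 .
\end{equation}

Consider the algebraic set
\[
W=\{(x,s)\in K^n\times K:x-a+s\,G(x)h(x)=0\}.
\]
The polynomial $G$ has no zeros on $W$, for $G(x)=0$ would force $x=a$, and
$G(a)\ne0$. The only point of $W$ with $s=0$ is $(a,0)$. There the Jacobian matrix
with respect to $x$ is the identity, so $W$ is a smooth curve at this point, with
local parameter $s$. Let $\mathcal C$ be the smooth projective model of the
irreducible component of $W$ through $(a,0)$. The functions
\[
y_0=\frac s{s-1},\qquad y_j=\frac{x_j}{x_j-1},\quad1\le j\le n,
\]
are nonzero elements of $K(\mathcal C)$.

We apply the reciprocity law to $\{y_0,y_1,\dots,y_n\}$. If $P$ is a pole of $s$ or
of some $x_j$, then one entry takes the value $1$ at $P$ and the residue vanishes.
Every other $P$ lies over a point of $W$, so $y_1,\dots,y_n$ are finite and
nonzero at $P$, and the residue vanishes unless $s(P)$ is $0$ or $1$. We obtain
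\[
\Bigl\{\frac{a_1}{a_1-1},\dots,\frac{a_n}{a_n-1}\Bigr\}
=\sum_P\ord_P(s-1)\,\{y_1(P),\dots,y_n(P)\},
\]
where $P$ runs over the points lying over $W\cap\{s=1\}$. By \eqref{nonzero} there
is a point $(x,1)\in W$ with $v(x_j/(x_j-1))\ne0$ for every $j$.

Represent $x$ by a sequence $x^{(k)}\in\C^n$. A complex number $\zeta$ with
$|\zeta|>2$ satisfies $2/3\le|\zeta/(\zeta-1)|\le2$. Hence
$\max_j|x^{(k)}_j|\le2$ for all $k$ in some set of $\mathcal U$. Also
$x^{(k)}-a(\delta_k)+G(x^{(k)})h_k(x^{(k)})=0$ for all $k$ in some set of
$\mathcal U$. These two sets intersect, which is a contradiction.
\end{proof}

\section{Rows that cannot be reduced}\label{example}

Fix a gauge $\Phi$. We construct a row of length $n+1$ which is unimodular in
$N^+\cap N_\Phi$ and is not reducible in $N_\Phi$. For $\Phi(t)=t$ this is
Theorem~\ref{main}(b), and in general it is the lower bound in
Theorem~\ref{orlicz}.

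Given small numbers $\eps_k>0$, $k\ge1$, put
\[
r_k=1-\eps_k,\qquad\lambda_k=(r_k,0,\dots,0),\qquad D_k=4^k,
\]
\[
T_k=\Phi^{-1}(\eps_k^{-n}),\qquad H_k=2^{-k}T_k,\qquad\delta_k=e^{-H_k}.
\]
Let $B_k$ be the Blaschke product in $\D$ with a zero of order $D_j+1$ at $r_j$ for
each $j\ne k$. We choose the $\eps_k$ one after another, so small that
\begin{itemize}
\item[(i)] $H_k\ge k$, $\delta_k<\delta(D_k)$, and $\delta_k^{t_j}\le1/2$ for all
$j$;
\item[(ii)] $(4H_k/\eps_k)^{D_k+1}\le\delta_k^{-1}$ and
$4\sqrt n\,\delta_k^{1/2}\le\eps_k$;
\item[(iii)] $\sum_kD_k\eps_k<\infty$, and $|B_k(\lambda)|\ge1/2$ for
$|\lambda-r_k|\le\eps_k/2$.
\end{itemize}
For fixed $k$, conditions (i) and (ii) hold when $\eps_k$ is small, because
$\eps_k^{-n/q}\lesssim T_k\lesssim\eps_k^{-n}$ by \eqref{gauge}. Condition (iii) can
be met since, as $\eps_k\to0$, the earlier Blaschke factors tend to $1$ in modulus
on the $k$-th disc, and the $k$-th factor does so on the earlier discs.

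Say that two functions \emph{agree at $\lambda_k$} if they have the same Taylor
polynomial of degree $D_k$ at this point.

\begin{lemma}\label{jets}
Let $p_k$ be polynomials in $z$ of uniformly bounded degree, whose coefficients are
$O(\delta_k^{-A})$ for some $A>0$. Then there is $f\in N^+\cap N_\Phi$ which agrees
with $p_k$ at $\lambda_k$ for every $k$.
\end{lemma}

\begin{proof}
Treating each monomial separately, we may assume that the $p_k$ are constants. The
function $\kappa_k=\kappa_{\lambda_k}$ depends only on $z_1$, and so does
\[
U_k=B_k\exp\bigl((A+2)H_k(\kappa_k-1)\bigr).
\]
For $|z_1-r_k|\le\eps_k/(2H_k)$ we have $|\kappa_k-1|\lesssim1/H_k$, hence
$|U_k|\gtrsim1$. Let $V_k$ be the Taylor polynomial of degree $D_k$ of $1/U_k$ at
$r_k$. By Cauchy's estimates and (ii),
$|V_k|\lesssim(4H_k/\eps_k)^{D_k+1}\le\delta_k^{-1}$ on $\D$. The product $U_kV_k$
agrees with $1$ at $\lambda_k$ and with $0$ at the other $\lambda_j$. Set
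\[
f=\sum_kp_kU_kV_k,\qquad\Psi=\sum_kH_k|\kappa_k| .
\]
Since $\sum_kH_k\eps_k^n<\infty$, the series defining $\Psi$ converges locally
uniformly, and also in $L^1$ on the spheres $r\,\Sp$, uniformly in $r$. Each term
is a bounded function, so $\Psi\in\cP^+$. By convexity,
\[
\Phi(4^{-n}\Psi)\le\sum_k2^{-k}\Phi(4^{-n}|\kappa_k|T_k)
\le\sum_k2^{-k}4^{-n}\eps_k^{-n}|\kappa_k| ,
\]
and the last sum has bounded means. Thus $\Psi\in\cP_\Phi$ as well. Finally,
$|p_kU_kV_k|\lesssim\delta_ke^{(A+2)\Psi}$ and $\sum_k\delta_k<\infty$. The series
defining $f$ therefore converges locally uniformly, and
$\log^+|f|\le C+(A+2)\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and of the lower bound in
Theorem~\ref{orlicz}]
Choose polynomials $G_j$ in $2n$ variables such that
\[
G(x)=G(a)+\sum_{j=1}^nG_j(x,a)(x_j-a_j).
\]
Near $\lambda_k$ we use the coordinates $x=(z-\lambda_k)/\delta_k$, and we take
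$a=a(\delta_k)$. By (i), $|G(a)|\ge(\delta_k/2)^n$. Lemma~\ref{jets} gives functions
$f_j^0$, $q_j$, $c$ and $c'$ in $N^+\cap N_\Phi$ which agree at each $\lambda_k$ with
$x_j-a_j$, $G_j(x,a)$, $G(a)$ and $1/G(a)$, respectively. Define
\[
f_1=1+cc'(f_1^0-1),\qquad f_j=f_j^0\quad(2\le j\le n),\qquad
g=c+\sum_{j=1}^nq_jf_j .
\]
The ideal generated by $f_1,\dots,f_n,g$ contains $c$, and then it contains $1$.
So $(f,g)$ is unimodular in $N^+\cap N_\Phi$. At each $\lambda_k$, the row $f$ agrees
with $x-a$ and $g$ agrees with $G(x)$.

Assume that $(f,g)$ is reducible in $N_\Phi$, that is,
\begin{equation}\label{absurd}
\ell\cdot(f+gh)=1\qquad\text{for some }h,\ell\in N_\Phi^n .
\end{equation}
Let $u$ be any of $f$, $g$, $h$, $\ell$. We apply the first estimate of \eqref{weak}
to $\Phi(\log^+|u|)$ and use the concavity of $\Phi^{-1}$. This gives a constant
$C_0$, independent of $k$, such that
\[
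|u(z)|\le e^{C_0T_k}=\delta_k^{-C_02^k},\qquad|z-\lambda_k|\le\eps_k/2 .
\]
If $\max_j|x_j|\le2$, then $|z-\lambda_k|\le\delta_k^{1/2}\eps_k/2$ by (ii), and
$\delta_k^{1/2}\le1/2$. By Cauchy's estimates on complex lines through $\lambda_k$,
at such points $u$ differs from its Taylor polynomial of degree $D_k$ by at most
$\delta_k^{D_k/2-C_02^k}$.

Let $k$ be so large that $D_k\ge2n$. The Taylor polynomials of $f$ and $g$ are then
exactly $x-a$ and $G(x)$. Denote by $h_k(x)$ that of $h$. Since
$\delta_k<\delta(D_k)$, Proposition~\ref{polynomial} provides a point $x$ with
$\max_j|x_j|\le2$ and $x-a+G(x)h_k(x)=0$. At the corresponding point $z$,
\[
|f+gh|\le|f-(x-a)|+|g-G(x)|\,|h|+|G(x)|\,|h-h_k(x)|
\lesssim\delta_k^{D_k/2-2C_02^k}.
\]
Together with \eqref{absurd} this gives $1\lesssim\delta_k^{4^k/2-3C_02^k}$, which
is false for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lifting}]
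Let $m\ge n+1$. If $f\in X^m$ is unimodular modulo $J$, then $(f,g)$ is unimodular
in $X$ for some $g\in J$. By Theorem~\ref{main}(a) some $f+ga$ is unimodular, and
it has the same image as $f$. Conversely, statement (a) for principal ideals says
that every unimodular row of length $m+1$ is reducible, so $m\ge n+1$ by
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{HMNT04}

\bibitem[An94]{An94}
{\it M. Andersson},
The $H^2$ corona problem and $\bar\partial_b$ in weakly pseudoconvex domains,
Trans. Amer. Math. Soc. \textbf{342} (1994), 241--255.

\bibitem[Be87]{Be87}
{\it B. Berndtsson},
$\bar\partial_b$ and Carleson type inequalities,
Complex analysis II, Lecture Notes in Math. 1276, Springer, Berlin, 1987, 42--54.

\bibitem[Br19]{Br19}
{\it A. Brudnyi},
On the Bass stable rank of Stein algebras,
Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 109--121.

\bibitem[CS87]{CS87}
{\it G. Corach \& F. D. Su\'arez},
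Dense morphisms in commutative Banach algebras,
Trans. Amer. Math. Soc. \textbf{304} (1987), 537--547.

\bibitem[De12]{De}
{\it J.-P. Demailly},
Complex analytic and differential geometry, Institut Fourier, Grenoble, 2012.

\bibitem[FK72]{FK72}
{\it G. B. Folland \& J. J. Kohn},
The Neumann problem for the Cauchy--Riemann complex,
Ann. of Math. Studies 75, Princeton University Press, 1972.

\bibitem[GS06]{GS06}
{\it P. Gille \& T. Szamuely},
Central simple algebras and Galois cohomology, Cambridge University Press, 2006.

\bibitem[HMN19]{HMN}
{\it A. Hartmann, X. Massaneda \& A. Nicolau},
Finitely generated ideals in the Nevanlinna class,
Israel J. Math. \textbf{231} (2019), 139--179.

\bibitem[HMNT04]{HMNT}
{\it A. Hartmann, X. Massaneda, A. Nicolau \& P. Thomas},
Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants,
J. Funct. Anal. \textbf{217} (2004), 1--37.

\bibitem[JMW86]{JMW}
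{\it P. W. Jones, D. Marshall \& T. Wolff},
Stable rank of the disc algebra,
Proc. Amer. Math. Soc. \textbf{96} (1986), 603--604.

\bibitem[MS89]{MS89}
{\it D. E. Marshall \& C. Sundberg},
Harmonic measure and radial projection,
Trans. Amer. Math. Soc. \textbf{316} (1989), 81--95.

\bibitem[MT20]{MT20}
{\it X. Massaneda \& P. J. Thomas},
From $H^\infty$ to $\mathcal N$. Pointwise properties and algebraic structure in
the Nevanlinna class, Concr. Oper. \textbf{7} (2020), 91--115.

\bibitem[Mo89]{Mo89}
{\it R. Mortini},
Zur Idealstruktur von Unterringen der Nevanlinna-Klasse $N$,
Travaux math\'ematiques I, S\'em. Math. Luxembourg, 1989, 81--91.

\bibitem[Ru80]{Ru80}
{\it W. Rudin},
Function theory in the unit ball of $\C^n$, Springer, New York, 1980.

\bibitem[Sk78]{Sk78}
{\it H. Skoda},
Morphismes surjectifs de fibr\'es vectoriels semi-positifs,
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 577--611.

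\bibitem[Su82]{Su82}
{\it A. A. Suslin},
Mennicke symbols and their applications in the $K$-theory of fields,
Algebraic $K$-theory, Part I, Lecture Notes in Math. 966, Springer, Berlin, 1982,
334--356.

\bibitem[To92]{To92}
{\it B. Totaro},
Milnor $K$-theory is the simplest part of algebraic $K$-theory,
$K$-Theory \textbf{6} (1992), 177--189.

\bibitem[Tr92]{Tr92}
{\it S. Treil},
The stable rank of the algebra $H^\infty$ equals $1$,
J. Funct. Anal. \textbf{109} (1992), 130--154.

\bibitem[Var77]{Var77}
{\it N. Th. Varopoulos},
BMO functions and the $\bar\partial$-equation,
Pacific J. Math. \textbf{71} (1977), 221--273.

\bibitem[Vas71]{Va71}
{\it L. N. Vaserstein},
Stable rank of rings and dimensionality of topological spaces,
Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\end{thebibliography}

\end{document}
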